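\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
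\newcommand{\BOREL}{\mathtt{BOREL}}
\newcommand{\MEAS}{\mathtt{MEASURE}}
\newcommand{\BAIRE}{\mathtt{BAIRE}}
\newcommand{\BS}{\mathtt{BaireSHIFT}}
\newcommand{\FFIID}{\mathtt{FFIID}}
\newcommand{\COMP}{\mathtt{COMPUTABLE}}

\title{A three-color problem separating complexity classes on grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berlow, Bernshteyn, Lyons, and Weilacher found a locally checkable labeling (LCL) problem on $\Z^n$, $n \geq 2$, that can be solved measurably, computably, and Baire-measurably on the shift, but neither Baire-measurably in general nor by a finitary factor of i.i.d. We give a short proof of their theorem. Our problem is proper $3$-coloring with one extra rule about the neighbors of each vertex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{LCL problems and their complexity classes}

A system of local constraints on the grid may be easy to satisfy and yet have no solution that is measurable, or computable, or regular in some other sense. Each notion of regularity thus gives rise to a class of solvable problems, and one would like to know how these classes compare. This paper gives a new proof of a theorem that separates several of them at once.

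Throughout, $n \geq 2$ is fixed and $\e_1, \ldots, \e_n$ is the standard basis of $\Z^n$.

\begin{definition}[LCL problems \cite{NS}]
An \emphd{LCL problem} on $\Z^n$ consists of a finite set $W \subseteq \Z^n$, a finite set of labels $\Lambda$, and a set $\mathcal{A} \subseteq \Lambda^W$. A \emphd{solution} on a free action $\Z^n \acts X$ is a map $f \colon X \to \Lambda$ such that $(f(w \cdot x))_{w \in W} \in \mathcal{A}$ for every $x \in X$.
\end{definition}

For a set $K$, the group $\Z^n$ acts on $K^{\Z^n}$ by the shift $(\gamma \cdot x)(\delta) \defeq x(\delta + \gamma)$, and $\Free(K, \Z^n)$ denotes the set of points with trivial stabilizer. We give $\Free(2,\Z^n)$, where $2 = \{0,1\}$, the product topology, and $\Free([0,1],\Z^n)$ the product Lebesgue measure. A measurable map $f \colon \Free([0,1],\Z^n) \to \Lambda$ is \emphd{finitary} if almost every $x$ has a finite set $D_x \subseteq \Z^n$ such that $f$ is constant on the points that coincide with $x$ on $D_x$.

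\begin{definition}[Complexity classes]
An LCL problem on $\Z^n$ belongs to:
\begin{itemize}
\item $\MEAS(\Z^n)$ if it has a $\mu$-measurable solution on every free Borel action on a standard probability space $(X,\mu)$, whether or not the action preserves $\mu$;
\item $\BAIRE(\Z^n)$ if it has a Baire-measurable solution on every free Borel action on a Polish space;
\item $\BS(\Z^n)$ if it has a Baire-measurable solution on $\Free(2,\Z^n)$;
\item $\FFIID(\Z^n)$ if it has a finitary solution on $\Free([0,1],\Z^n)$;
\item $\COMP(\Z^n)$ if it has a computable solution on every free action by computable maps on a computable set $X \subseteq \N$.
\end{itemize}
\end{definition}

Greb\'ik and Rozho\v{n} \cite{GR} asked whether Borel, measurable, and Baire-measurable solvability can differ on grids, and whether finitary factors of i.i.d.\ solve fewer problems than general ones. The following result of Berlow, Bernshteyn, Lyons, and Weilacher shows that the answer to both questions is yes.

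\begin{theorem}[{\cite[Thm.~1.24]{BBLW}}]\label{theo:BBLW}
For each $n \geq 2$, some LCL problem on $\Z^n$ lies in $\MEAS(\Z^n)$, $\BS(\Z^n)$, and $\COMP(\Z^n)$, and lies in neither $\BAIRE(\Z^n)$ nor $\FFIID(\Z^n)$.
\end{theorem}

\subsection{The diamond coloring problem}

We prove Theorem~\ref{theo:BBLW} with the following problem. The \emphd{neighbors} of a point $x$ are the $2n$ points $(\pm \e_i) \cdot x$.

\begin{definition}[Diamond colorings]
Let $\Z^n \acts X$ be a free action and let $f \colon X \to \Z/3\Z$. A neighbor $y$ of $x$ is \emphd{below} $x$ if $f(y) = f(x) - 1$. We say that $f$ is \emphd{valid at} $x$ if:
\begin{enumerate}[label=(D\arabic*),ref=(D\arabic*)]
\item\label{D1} no neighbor of $x$ has color $f(x)$, and
\item\label{D2} if some neighbor is below $x$, then for every $i$, at least one of $(\pm \e_i) \cdot x$ is below $x$.
\end{enumerate}
The LCL problem $\DC$ asks for a coloring that is valid at every point.
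\end{definition}

\begin{exmp}\label{exmp:checker}
A \emphd{checkerboard}, i.e., a proper coloring with the colors $0$ and $1$, solves $\DC$, since all the neighbors of a point have the same color. So does $\gamma \mapsto -\|\gamma\|_1 \bmod 3$ on $\Z^n$, since every point has, along every axis, a neighbor that is farther from the origin. We picture the first solution as a plateau and the second as a pyramid. All the solutions we build are made of these two pieces.
\end{exmp}

\begin{tcolorbox}
\begin{theorem}\label{theo:main}
For every $n \geq 2$, the problem $\DC$ has the following properties:
\begin{enumerate}[label=\textup{(\roman*)},ref=(\roman*)]
\item\label{meas} $\DC \in \MEAS(\Z^n)$,
\item\label{baire} $\DC \notin \BAIRE(\Z^n)$,
\item\label{shift} $\DC \in \BS(\Z^n)$,
\item\label{ffiid} $\DC \notin \FFIID(\Z^n)$,
\item\label{comp} $\DC \in \COMP(\Z^n)$.
\end{enumerate}
\end{theorem}
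\end{tcolorbox}

Rule \ref{D2} is the only source of difficulty: proper $3$-coloring has Borel solutions \cite{GJKS-Borel,CU} and finitary solutions \cite{HSW}.

\subsection{Earlier work and an outline of the paper}

The only previous proof of Theorem~\ref{theo:BBLW} that we know is the one in \cite{BBLW}. Its LCL problem asks for a labeling that looks locally like the boundary of a nested family of rectangles, together with a $2$-coloring of the points away from that boundary. The negative statements are proved by recovering the rectangles from an arbitrary solution. This takes a discrete Jordan--Brouwer argument, a convexity argument, a separate treatment of infinite rectangles, a Hex-type lemma, and two propositions on partial $2$-colorings \cite[\S3]{BBLW}. The measurable solution relies on Weiss's hyperfiniteness theorem and on a theorem of Conley and Kechris about approximate chromatic numbers \cite[\S2.2]{BBLW}.

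Our proof needs none of these steps, for two reasons. First, we never recover any shapes from a solution. We only follow the minimum of its height function over larger and larger balls. If the minimum stabilizes, its parity is a proper $2$-coloring. Each time it drops, rule \ref{D2} makes a whole side of the ball monochromatic. Second, we obtain the nested family needed in the measurable case by translating separated sets at random. The cost is one short gluing lemma (Lemma~\ref{lemma:glue}). Apart from textbook facts, we use just one outside result: every Borel graph of bounded degree has a Borel maximal independent set \cite[Props.~4.2 and 4.6]{KST}.

Several ideas are borrowed. From \cite{BBLW} we keep the overall plan of building solutions on nested convex sets and using the impossibility of $2$-coloring to force long straight segments. The arguments in \S\ref{subsec:baire} and \S\ref{subsec:ffiid} that rule out such segments follow \cite[\S\S2.3, 2.5]{BBLW}; the Baire category obstruction goes back to Gao, Jackson, Krohne, and Seward \cite{GJKS-forcing} (see also \cite{CU}). Propositions~\ref{prop:shift} and \ref{prop:comp} are adapted from \cite[\S\S2.4, 2.6]{BBLW}, where the computable construction is credited to Thornton. Toasts originate with Conley and Miller \cite{CM}, and random translation is a standard device, akin to the shifting strategy of Hochbaum and Maass \cite{HM}. The height function of a $3$-coloring is classical, and Holroyd, Schramm, and Wilson \cite{HSW} used it to prove lower bounds for finitary colorings. Gluing colorings along checkerboard boundaries appears in the work of Chandgotia with Meyerovitch \cite{ChM} and with Unger \cite{CU}.

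In \S\ref{sec:toasts} we construct nested families of balls, and in \S\ref{sec:positive} we color them, proving parts \ref{meas}, \ref{shift}, and \ref{comp} of Theorem~\ref{theo:main}. Parts \ref{baire} and \ref{ffiid} are proved in \S\ref{sec:negative}, which can be read independently.

\section{Diamond toasts}\label{sec:toasts}

\subsection{Basic definitions}

Let $\Z^n \acts X$ be a free action. Put $\dist(x, \gamma \cdot x) \defeq \|\gamma\|_1$, with points of different orbits at distance $\infty$, and write
\[
B(v,r) \defeq \{x : \dist(x,v) \leq r\}, \qquad S(v,r) \defeq \{x : \dist(x,v) = r\}.
\]
A \emphd{diamond} is a set $B(v,r)$ with $r \geq 1$ an integer. Its \emphd{boundary} is $S(v,r)$ and its \emphd{interior} is $B(v,r-1)$. Note that $|B(v,r)| = \Theta(r^n)$ and $|S(v,r)| = O(r^{n-1})$. Here and below, implied constants depend only on $n$.

\begin{definition}[Diamond toasts]
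A family $\T$ of diamonds, called \emphd{pieces}, is a \emphd{toast} if
\[
B(v,r+6) \cap S(w,s) = \varnothing \quad \text{for all distinct } B(v,r),\, B(w,s) \in \T \text{ with } r \leq s.
\]
It is \emphd{Borel} if $\{v : B(v,r) \in \T\}$ is Borel for each $r$. A point is \emphd{$\T$-complete} if every point of its orbit is in the interior of some piece.
\end{definition}

\begin{remk}\label{remk:nested}
Let $B(v,r)$ and $B(w,s)$ be distinct pieces with $r \leq s$. The connected set $B(v,r+6)$ misses $S(w,s)$, so it is contained in $B(w,s)$ or disjoint from it. Hence either $r < s$ and $B(v,r+3) \subseteq B(w,s)$, or else $B(v,r+3) \cap B(w,s+3) = \varnothing$.
\end{remk}

\subsection{Diamond toasts and measure}

\begin{prop}\label{prop:meas}
Every free Borel action of $\Z^n$ on a standard probability space $(X,\mu)$ has a Borel toast $\T$ such that $\mu$-almost every point is $\T$-complete.
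\end{prop}

\begin{proof}
Let $r_k \defeq 6^{k^2}$. For each $k \geq 1$, the result of \cite{KST} quoted above gives a Borel set $M_k \subseteq X$ whose points are more than $3r_k$ apart and such that every point of $X$ is within $3r_k$ of $M_k$. Choose $u = (u_1, u_2, \ldots)$ at random, with the $u_k$ independent and $u_k$ uniform on $\{\gamma \in \Z^n : \|\gamma\|_1 \leq 4r_k\}$. The \emph{level-$k$ diamonds} are the sets $B(u_k \cdot v, r_k)$ with $v \in M_k$. Any two of them are at distance more than $r_k \geq 6$. Discard every diamond that comes within distance $6$ of the boundary of a diamond of higher level. The remaining diamonds form a Borel toast $\T_u$.

Fix $x \in X$ and consider two events, both determined by $u_k$:
\begin{itemize}
\item[$I_k$:] $x$ is in the interior of a level-$k$ diamond;
\item[$J_k$:] $x$ is within distance $3r_{k-1}$ of the boundary of a level-$k$ diamond.
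\end{itemize}
If $v \in M_k$ and $x = \gamma \cdot v$, then $\dist(x, u_k \cdot v) = \|u_k - \gamma\|_1$. Some such $v$ has $\|\gamma\|_1 \leq 3r_k$, and then $I_k$ holds whenever $\|u_k - \gamma\|_1 < r_k$. All these values of $u_k$ are in its range, so $\mathbb{P}[I_k] = \Omega(1)$. Only the points $v \in M_k$ within $6r_k$ of $x$ can cause $J_k$. There are $O(1)$ of them, as the sets $B(v,r_k)$ are disjoint and lie in $B(x,7r_k)$. Each of them causes $J_k$ only if $\|u_k - \gamma\|_1$ is within $3r_{k-1}$ of $r_k$, which holds for $O(r_{k-1} r_k^{n-1})$ values of $u_k$. So $\mathbb{P}[J_k] = O(r_{k-1}/r_k)$, which is summable.

By the two Borel--Cantelli lemmas, almost surely there is $j$ such that $I_j$ holds and $J_k$ fails for all $k > j$. Then the level-$j$ diamond with $x$ in its interior is not discarded, since otherwise $x$ would be within $2r_j + 6 \leq 3r_{k-1}$ of the boundary of a diamond of some level $k > j$.

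Orbits are countable, so each fixed $x$ is $\T_u$-complete for almost every $u$. The set of pairs $(u,x)$ with this property is Borel. By Fubini's theorem, there is $u$ such that $\mu$-almost every $x$ is $\T_u$-complete.
\end{proof}

\subsection{Diamond toasts and the shift}

\begin{prop}\label{prop:shift}
There is a Borel toast $\T$ on $\Free(2,\Z^n)$ whose $\T$-complete points form a comeager set.
\end{prop}

\begin{proof}
Let $\T$ consist of the diamonds $B(v,r)$ such that the function $x \mapsto x(\mathbf{0})$ equals $1$ on $S(v,r)$ and $0$ on the shell $B(v,r+6) \setminus B(v,r)$.

Suppose that $B(v,r)$, $B(w,s) \in \T$, that $r \leq s$, and that $S(w,s)$ meets $B(v,r+6)$. The sphere $S(w,s)$ avoids the shell around $B(v,r)$. Since $n \geq 2$, one can travel between any two points of this sphere, without leaving it, by steps $\pm\e_i \pm \e_j$, and such a step cannot jump over the shell. Therefore $S(w,s) \subseteq B(v,r)$. But $S(w,s)$ has a point at distance $\dist(v,w) + s$ from $v$, so $v = w$ and $r = s$. Thus $\T$ is a toast.

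We have $B(v,r) \in \T$ if and only if $v(\gamma) = 1$ for $\|\gamma\|_1 = r$ and $v(\gamma) = 0$ for $r < \|\gamma\|_1 \leq r + 6$. This condition is clopen, and for large $r$ it is compatible with any given finite pattern. As the free part is dense in $2^{\Z^n}$, the centers of the pieces form a dense open subset of $\Free(2,\Z^n)$. The intersection of its translates is comeager and consists of $\T$-complete points.
\end{proof}

\subsection{Computable diamond toasts}

\begin{prop}\label{prop:comp}
Let $\Z^n$ act freely by computable maps on a computable set $X = \{x_0 < x_1 < \cdots\} \subseteq \N$. There is a computable sequence $1 \leq r_0 < r_1 < \cdots$ such that the diamonds $B(x_k,r_k)$ form a toast.
\end{prop}

\begin{proof}
Let $r_0 \defeq 1$, and let $r_k$ be the least $r > r_{k-1}$ such that $S(x_k,r)$ misses the finite set $\bigcup_{j<k} B(x_j,r_j+6)$. Such $r$ exists because the spheres around $x_k$ are pairwise disjoint. We can find it because the points of any ball or sphere can be listed effectively.
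\end{proof}

\section{Colorings built from diamond toasts}\label{sec:positive}

\begin{definition}[Framed colorings]
A coloring $B(v,r) \to \Z/3\Z$ of a diamond is \emphd{framed} if it is valid at every interior point, equals $0$ on $S(v,r)$, and equals $1$ on $S(v,r-1)$.
\end{definition}

\begin{lemma}\label{lemma:glue}
Let $B = B(v,r)$ and $B_i = B(v_i,r_i)$, $1 \leq i \leq k$, be diamonds such that the sets $B(v_i,r_i+3)$ are pairwise disjoint subsets of $B$. (We allow $k = 0$.) Then any framed colorings of $B_1, \ldots, B_k$ have a common extension to a framed coloring of $B$.
\end{lemma}

\begin{proof}
Let $p$ be the checkerboard on the orbit of $v$ that equals $0$ on $S(v,r)$. It is constant on every sphere. For each $i$ such that $p = 1$ on $S(v_i,r_i)$, enlarge $B_i$ to $B(v_i,r_i+3)$, and color the three new spheres $2$, $1$, $0$, going outward. The last five spheres now have colors $1$, $0$, $2$, $1$, $0$, which decrease by $1$ modulo $3$ at each step. As for the pyramid in Example~\ref{exmp:checker}, the coloring is valid at the new interior points, so it is still framed.

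Now the coloring of each $B_i$ agrees with $p$ on the two outermost spheres of $B_i$. Use $p$ on the rest of $B$. If $x \in B$ is interior to some $B_i$, then the coloring is valid at $x$. If not, then $x$ and all its neighbors in $B$ are colored by $p$. This shows that the coloring is valid at the remaining interior points of $B$. Applied to $x \in S(v,r)$, it also shows that the coloring agrees with $p$ on $S(v,r)$ and $S(v,r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}\ref{meas}, \ref{shift}, and \ref{comp}]
Given a toast $\T$, we give its pieces framed colorings by recursion on the radius. By Remark~\ref{remk:nested}, pieces of equal radius are disjoint. By the same remark, when we reach a piece $B$, the maximal pieces strictly inside $B$ contain all the points of $B$ colored so far and satisfy the hypothesis of Lemma~\ref{lemma:glue}. Identify $B$ with the ball of the same radius around $\mathbf{0} \in \Z^n$, and choose the lexicographically first framed extension. The resulting coloring $f$ of $\bigcup \T$ solves $\DC$ on the invariant set of $\T$-complete points. Its restriction to a piece $B$ is computed from the finite arrangement of pieces inside $B$.

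For \ref{meas} and \ref{shift}, take $\T$ from Proposition~\ref{prop:meas} or \ref{prop:shift}. Then $f$ is Borel, and the $\T$-complete points form a Borel set that is conull or comeager, respectively. Keep $f$ on this set and, using the Axiom of Choice, put a checkerboard on every other orbit. This gives a measurable, respectively Baire-measurable, solution on the whole space.

For \ref{comp}, take $\T$ from Proposition~\ref{prop:comp}. Every point is the center of a piece, so $f$ is a solution on $X$. We compute $f(x_k)$ by running the recursion on the first $k+1$ pieces.
\end{proof}

\section{Obstructions from the height function}\label{sec:negative}

\subsection{Monochromatic sides}

Let $f$ be a solution to $\DC$ on a free action $\Z^n \acts X$. We work in the plane $\Z^2 = \langle \e_1, \e_2 \rangle \subseteq \Z^n$. For $x \in X$, the \emphd{height function} $h_x \colon \Z^2 \to \Z$ is the unique function that vanishes at $\mathbf{0}$, changes by $\pm 1$ along each edge, and satisfies
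\[
h_x(\gamma) \equiv f(\gamma \cdot x) - f(x) \pmod 3.
\]
To see that it exists, note that by \ref{D1} the congruence prescribes an increment $\pm 1$ on each oriented edge. The four increments around a unit square add up to an element of $\{0, \pm 2, \pm 4\}$ that is divisible by $3$, and hence to $0$. Uniqueness gives
\begin{equation}\label{eq:cocycle}
h_{\e_1 \cdot x}(\gamma) = h_x(\gamma + \e_1) - h_x(\e_1).
\end{equation}

For $r \geq 1$, the four \emphd{$r$-sides} at $x$ are the sets
\[
\{(\sigma i,\, \tau(r+1-i)) \cdot x \,:\, 1 \leq i \leq r\}, \qquad \sigma, \tau \in \{-1,1\}.
\]
Each is a progression of $r$ points with step $\e_1 + \e_2$ or $\e_1 - \e_2$. Call $x$ \emphd{wild} if, for infinitely many $r$, some $r$-side at $x$ is monochromatic. The next lemma is the only place in this section where \ref{D2} is used.

\begin{lemma}\label{lemma:side}
If $h_x$ is unbounded below, then $x$ is wild.
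\end{lemma}

\begin{proof}
Let $m_r \defeq \min\{h_x(\gamma) : \|\gamma\|_1 \leq r\}$. There are infinitely many $r \geq 1$ with $m_{r+1} = m_r - 1$. Fix one, and call $\gamma \in \Z^2$ \emph{low} if $h_x(\gamma) = m_r - 1$. Some point of norm $r+1$ is low, and no point of smaller norm is. A point of norm $r$ with a low neighbor must have height $m_r$, so \ref{D2} gives:
\begin{equation}\label{eq:low}
\text{a point of norm $r$ has a low horizontal neighbor iff it has a low vertical neighbor.}
\end{equation}
In particular, some low point of norm $r+1$ lies off the axes: if, say, $(r+1,0)$ is low, then so is one of $(r,\pm 1)$. By symmetry, we may assume that one of the points $\gamma_i \defeq (i, r+1-i)$, $1 \leq i \leq r$, is low. For $1 \leq i < r$, the neighbors of $(i,r-i)$ are the vertical neighbor $\gamma_i$, the horizontal neighbor $\gamma_{i+1}$, and two points of norm $r-1$, which are not low. By \eqref{eq:low}, $\gamma_i$ is low if and only if $\gamma_{i+1}$ is. Hence all the $\gamma_i$ are low, and $f$ is constant on the $r$-side $\{\gamma_i \cdot x : 1 \leq i \leq r\}$.
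\end{proof}

We apply this to two actions.
\begin{itemize}
\item \emph{The circle.} Here $X = \R/\Z$ and $\e_i$ acts by adding $\alpha_i$, where $1, \alpha_1, \ldots, \alpha_n$ are linearly independent over $\Q$. Every nonzero element acts as an irrational rotation, so the action is free. ``Measurable'' means Baire-measurable, and ``small'' means meager.
\item \emph{The i.i.d.\ shift.} Here $X = \Free([0,1],\Z^n)$, ``measurable'' refers to the product measure, and ``small'' means null.
\end{itemize}
Both actions preserve small sets. In both, a measurable set invariant under $2\e_1$ is small or has small complement. This is the topological zero--one law \cite[Thm.~8.46]{Kechris} in the first case, and the ergodicity of Bernoulli shifts in the second.

\begin{lemma}\label{lemma:wild}
If $f$ is a measurable solution to $\DC$ on either of these actions, then every point outside a small set is wild.
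\end{lemma}

\begin{proof}
Let $Y$ be the set of all $x$ such that $h_x$ is bounded below, and let $A \defeq \{x \in Y : \min h_x \text{ is even}\}$. These sets are measurable, because each $h_x(\gamma)$ is determined by finitely many values $f(\delta \cdot x)$. Since $h_x(\e_1) = \pm 1$, equation \eqref{eq:cocycle} shows that $\e_1$ preserves $Y$ and exchanges $A$ with $Y \setminus A$. So $A$ is invariant under $2\e_1$. It is disjoint from its translate $\e_1 \cdot A$, so its complement cannot be small. Hence $A$ is small, and so is $Y = A \cup (\e_1 \cdot A)$. Now apply Lemma~\ref{lemma:side}.
\end{proof}

\subsection{Monochromatic sides and Baire category}\label{subsec:baire}

\begin{proof}[Proof of Theorem~\ref{theo:main}\ref{baire}]
Suppose $f$ is a Baire-measurable solution on the circle. Choose a color $c$ and a nonempty open set $U$ such that $N \defeq U \setminus f^{-1}(c)$ is meager. Let $x$ lie outside the meager set $\Z^n \cdot N$. On the orbit of $x$, we have $f = c$ in $U$, and therefore $f \neq c$ in $\e_1 \cdot U$ by \ref{D1}. The elements $\e_1 \pm \e_2$ act as irrational rotations, so every sufficiently long progression with one of these steps visits both $U$ and $\e_1 \cdot U$. Thus $x$ is not wild, contrary to Lemma~\ref{lemma:wild}.
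\end{proof}

\subsection{Monochromatic sides and finitary factors of i.i.d.}\label{subsec:ffiid}

\begin{proof}[Proof of Theorem~\ref{theo:main}\ref{ffiid}]
Suppose $f$ is a finitary solution on $\Free([0,1],\Z^n)$, and fix a color $c$. By \ref{D1}, $f^{-1}(c)$ is disjoint from its translate by $\e_1$, so $\mathbb{P}[f \neq c] \geq 1/2$. Let $Q_k \defeq \{-k, \ldots, k\}^n$, and let $E_k$ be the set of patterns $Q_k \to [0,1]$ almost all of whose extensions $x$ satisfy $f(x) \neq c$. This set is measurable by Fubini's theorem. As $f$ is finitary, almost every $x$ with $f(x) \neq c$ has $x|_{Q_k} \in E_k$ for some $k$. So we can fix $k$ such that $E_k$ has measure $\varepsilon > 0$.

For $\gamma \in \Z^n$, the event $(\gamma \cdot x)|_{Q_k} \in E_k$ has probability $\varepsilon$, depends only on the coordinates of $x$ in $\gamma + Q_k$, and almost surely implies $f(\gamma \cdot x) \neq c$. Taking every $(2k+1)$-th point of an $r$-side at $x$, we get at least $r/(2k+1)$ independent events of this kind. Hence
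\[
\mathbb{P}[\text{some $r$-side at $x$ is colored entirely with $c$}] \,\leq\, 4(1-\varepsilon)^{r/(2k+1)}.
\]
This bound is summable in $r$. Applying the Borel--Cantelli lemma for each of the three colors, we see that almost no point is wild, contrary to Lemma~\ref{lemma:wild}.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}, and hence of Theorem~\ref{theo:BBLW}.

\section{Final remarks}

Like the problem used in \cite{BBLW}, $\DC$ is invariant under all automorphisms of the grid graph, since \ref{D2} does not prefer any axis or direction. For $n = 1$, rule \ref{D2} is vacuous and $\DC$ is just proper $3$-coloring.

All the separations that \cite{BBLW} deduces from Theorem~\ref{theo:BBLW} are witnessed by $\DC$. For example, $\DC$ has no Borel solution on the circle, so it distinguishes Borel from measurable solvability, and it is solved by a factor of i.i.d.\ but by no finitary one. We have not addressed the results of \cite[\S\S4--6]{BBLW}, which require additional arguments.

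\end{document}
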